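# Axiomatisability of dynamic topological logic: Euclidean spaces and complete metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the dynamic topological logic of continuous maps on ℝⁿ is Π¹₂-complete for every n ≥ 1. It therefore has no effective axiomatisation, even with ω-rules. The same holds for cubes, spheres and tori. In contrast, the logics of compact metric spaces, of complete metric spaces and of the Cantor space coincide and are computably enumerable. We also show that intuitionistic temporal logic over ℝⁿ is Π¹₁-complete.

## 1. Introduction

A *system* is a topological space X with a continuous map f: X → X. Formulas of dynamic topological logic (DTL) [1, 2] are built from variables using ¬, ∧, ◇, ○ and F. A valuation assigns arbitrary subsets of X to the variables. The Boolean connectives are classical, and

$$[\![\Diamond\psi]\!]=\overline{[\![\psi]\!]},\qquad [\![\bigcirc\psi]\!]=f^{-1}[\![\psi]\!],\qquad [\![\mathsf F\psi]\!]=\bigcup_{t\ge0}f^{-t}[\![\psi]\!].$$

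Put □ = ¬◇¬ (interior) and G = ¬F¬ (henceforth). The *logic* of a class of systems is the set of formulas true at all points of all its members under all valuations. We write c.e. for computably enumerable.

### Previous results

DTL was proposed as a framework for deductive reasoning about topological dynamics. Its central question is which classes of systems have an axiomatisable logic.

Konev, Kontchakov, Wolter and Zakharyaschev proved that the logics of *homeomorphisms* on various classes of spaces, including Euclidean spaces, are not c.e. [3]. For *continuous maps* they proved undecidability, both over all spaces and over ℝⁿ [4]. Several positive results for continuous maps followed.

- The logic of all spaces is c.e. [6]. It has an axiomatisation in an extended language [8], but no finite axiomatisation [9] (Fernández-Duque).
- The logic of scattered spaces is finitely axiomatisable, with ◇ read as the Cantor derivative (Fernández-Duque and Montacute [11]).
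- The logic of Alexandrov spaces is c.e. (Vooijs and Fernández-Duque [12]).

These results do not determine the logics of the spaces on which dynamics is usually studied. Fernández-Duque showed that ℝ² [5] and complete metric spaces [7] validate additional formulas. He also showed that complete metric spaces have the same logic as the Cantor space [7]. To my knowledge, it has remained open whether the logic of continuous maps on any ℝⁿ, or on the Cantor space, is c.e.

### New results

We answer both questions. A point is *wandering* if it has an open neighbourhood U such that U, f(U), f²(U), … are pairwise disjoint.

**Theorem A.**

1. Let 𝒞 be a class of systems on locally connected spaces. Suppose 𝒞 contains a homeomorphism of a metric space with a non-isolated wandering point. Then the logic of 𝒞 is Π¹₂-hard.
2. Let X be ℝⁿ, [0,1]ⁿ, the n-sphere or the n-torus, with n ≥ 1. The logic of all continuous self-maps of X is Π¹₂-complete. So are the logic of all homeomorphisms of X and the logic of the single system (ℝ, x ↦ x+1).

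Both parts also hold when ◇ is the Cantor derivative.

This excludes infinitary calculi as well as finitary ones. Suppose a calculus has a computable list of rule instances, each with a finite or computably listed infinite set of premises. Its theorems are the formulas that belong to every set closed under the rules. They form a Π¹₁ set, so they cannot be any of the logics in Theorem A.

A space is *hereditarily Baire* if all its closed subspaces are Baire spaces. Complete metric spaces and locally compact Hausdorff spaces are examples.

**Theorem B.** A formula satisfiable in a system on a hereditarily Baire space is satisfiable in a system on the Cantor space. The resulting common logic of the Cantor space, compact metric spaces, compact Hausdorff spaces and complete metric spaces is c.e.

By Craig's trick, this logic has a recursive axiomatisation. We do not give a natural calculus for it, and Theorem B concerns only the closure reading of ◇.

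Intuitionistic temporal logic has been developed as a more tractable alternative to DTL. With ○, F and the universal modality ∀, it is decidable over the class of all systems [10]. This also fails on Euclidean spaces.

**Theorem C.** For every n ≥ 1, the intuitionistic temporal logic of continuous maps on ℝⁿ is Π¹₁-complete, both with the operators ○, F, G and with the operators ○, F, ∀.

### Methods

The lower bound in [4] simulates lossy computations. We obtain exact counters from connectedness, by a discrete form of the winding-number argument. A doubling process then makes the points of one connected neighbourhood range over a real interval. This supplies the second real quantifier.

Theorem B uses finite labelled trees and Kruskal's theorem, following [13, 6, 11]. The new ingredients are a marking that records a non-meagre type at each node, and a compact model whose limit points follow these marks.

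## 2. Exact counters from connectedness

**Lemma 1.** Let U be a connected space, let x ∈ U, and let hₜ: U → ℤ for t ∈ ℕ. Suppose that

- h₀ = 0, and for all t we have hₜ(x) = 0 and |hₜ₊₁ − hₜ| ≤ 2;
- for all t and u, and all v in some neighbourhood of u, the difference hₜ(v) − hₜ(u) is congruent modulo 9 to an element of {−2,…,2}.

Then:

(a) for all t and u, we have |hₜ(v) − hₜ(u)| ≤ 2 for all v near u;

(b) if hₜ ≡ 0 (mod 9) throughout U, then hₜ = 0 throughout U.

*Proof.* We prove (a) by induction on t. For v near u, the induction hypothesis gives |hₜ₊₁(v) − hₜ₊₁(u)| ≤ 6. An integer in [−6,6] that is congruent modulo 9 to an integer in [−2,2] lies in [−2,2].

Under the hypothesis of (b), part (a) makes hₜ locally constant. It is therefore constant, with value hₜ(x) = 0. ∎

A *machine* with counters 1,…,d is a finite directed multigraph. Each edge is labelled incᵢ, decᵢ, zeroᵢ, or one of the output letters 0, 1, #. Let δᵢ(ε) be 1 if the edge ε is labelled incᵢ, −1 if it is labelled decᵢ, and 0 otherwise.

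A *run* is an infinite path ε₀ε₁… together with integers cₜⁱ such that

- cₜ₊₁ⁱ = cₜⁱ + δᵢ(εₜ), and
- cₜⁱ = 0 whenever εₜ is labelled zeroᵢ.

A run may start at any vertex with any integer values. It is *recurrent* if # occurs infinitely often. A recurrent run splits into *rounds* 0, 1, 2, …, each ending with a #. Each round prints a word over {0,1}.

These machines simulate ordinary register programs in the following standard way. Let move(i,j) be a cycle decᵢ, incⱼ with an exit edge zeroᵢ. It can be passed exactly when cⁱ ≥ 0, and it transfers the contents of counter i to counter j. Reserve counter d as an auxiliary counter with value 0. The *guarded decrement*

decᵢ; move(i,d); move(d,i)

can be passed exactly when cⁱ ≥ 1, and its only effect is to decrement cⁱ. The instruction "test for zero, otherwise decrement" becomes a choice between zeroᵢ and a guarded decrement.

## 3. The lower bound

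### 3.1 The problem to be encoded

By the normal form theorem for the analytical hierarchy [18], there is a computable predicate P with the following property. Call α ∈ 2^ℕ *safe for e* if no γ ∈ ℕ^ℕ satisfies P(e, α↾j, γ↾j) for all j. Then

S = {e : some α is safe for e}

is Σ¹₂-complete. Fix e.

Let σ be a binary string of length n. Call a binary string of length n *σ-marked* if it has the form

$$0^k\,1\,0^{a_1+1}\,1\cdots0^{a_m+1}\,1\qquad(k,m\ge0)$$

and P(e, σ↾j, (a₁,…,aⱼ)) holds for all j ≤ m.

Let W(σ) be the binary word of length 2ⁿ that has 1 in position i exactly when the n-digit binary expansion of i is σ-marked. Positions start at 0. Say that α *hits* r ∈ [0,1) *at level n* if W(α↾n) has 1 in position ⌊2ⁿr⌋.

**Lemma 2.** If α is safe, it hits each r at only finitely many levels. If α is not safe, there are arbitrarily small r > 0, not dyadic rationals, that it hits at infinitely many levels.

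*Proof.* The n-digit expansion of ⌊2ⁿr⌋ consists of the first n binary digits of r. If infinitely many of these prefixes are marked, they determine a sequence γ = (a₁,a₂,…) witnessing that α is not safe. Conversely, given such a witness, take r with binary digits $0^k10^{a_1+1}10^{a_2+1}1\cdots$ for any k. ∎

**Lemma 3.** From e one can compute a machine Mₑ with the following properties.

(a) For every α there is a recurrent run that prints W(α↾n) in round n for every n, and tests every counter for zero infinitely often.

(b) For every recurrent run there are α ∈ 2^ℕ and κ ∈ ℤ such that round n prints W(α↾(n+κ)) for all sufficiently large n.

*Proof.* From its start vertex, Mₑ tests counters 2,…,d for zero. It then applies a guarded decrement and an increment to counter 1. If these steps are passed, counter 1 holds some m ≥ 1. Write the binary expansion of m as 1σ.

Next Mₑ simulates a register program that prints W(σ), leaves 2m in counter 1 and clears the other counters. Finally it optionally increments counter 1 and returns to the start vertex along an edge labelled #. There are no other #-edges.

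Every completed round that begins at the start vertex thus prints some W(σ) and replaces σ by σ0 or σ1. This gives (b). For (a), begin at the start vertex with values (1,0,…,0) and make the choices prescribed by α. ∎

### 3.2 The formula

The *registers* are the counters 1,…,d and two further symbols R₀, R₁. We use the following variables:

- p_ε for each edge ε of Mₑ;
- [j:a] for each register j and each a ∈ ℤ/9;
- `on` and q₀.

Put q₁ = ¬q₀. For a label λ, let ⟨λ⟩ be the disjunction of the p_ε with that label. Define

$$\begin{aligned}
\Delta_j^k&=\bigvee_a\big([j{:}a]\wedge\bigcirc[j{:}a+k]\big),& Z&=\bigwedge_j[j{:}0],\\
\mathsf{tick}&=\langle0\rangle\vee\langle1\rangle,&
\mathsf{obey}&=\bigwedge_\varepsilon\Big(p_\varepsilon\to\bigwedge_{i\le d}\Delta_i^{\delta_i(\varepsilon)}\Big),\\
\mathsf{go}&=\mathsf{tick}\wedge\mathsf{on}\wedge\bigcirc\mathsf{on},&
\mathsf{hit}&=\langle1\rangle\wedge\mathsf{on}\wedge\bigcirc\neg\mathsf{on}.
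\end{aligned}$$

Let I be the conjunction of the following conditions, over all values of their indices.

**(I1)** Exactly one p_ε holds, and p_ε → (□p_ε ∧ ○⋁{p_ε′ : ε′ starts where ε ends}).

**(I2)** For each register j, exactly one [j:a] holds. Moreover,

$$\bigvee_{|k|\le2}\Delta_j^k\qquad\text{and}\qquad[j{:}a]\to\Box\bigvee_{|k|\le2}[j{:}a+k].$$

**(I3)** ⟨zeroᵢ⟩ → [i:0].

**(I4)** (q₀ ↔ ○q₀) ↔ ¬⟨#⟩.

**(I5)** The three formulas

$$\langle\#\rangle\to(\neg\mathsf{on}\wedge\bigcirc\mathsf{on}),\qquad
(\neg\langle\#\rangle\wedge\neg\mathsf{on})\to\bigcirc\neg\mathsf{on},\qquad
(\neg\mathsf{tick}\wedge\mathsf{on})\to\bigcirc\mathsf{on}.$$

**(I6)** For b ∈ {0,1},

$$\begin{aligned}
q_b\wedge\mathsf{go}&\ \to\ \Delta^2_{R_b}\wedge\Delta^{-1}_{R_{1-b}},\\
q_b\wedge\langle\#\rangle&\ \to\ (\Delta^0_{R_b}\vee\Delta^1_{R_b})\wedge\Delta^0_{R_{1-b}}\wedge[R_{1-b}{:}0],\\
\neg\mathsf{go}\wedge\neg\langle\#\rangle&\ \to\ \Delta^0_{R_b}.
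\end{aligned}$$

Finally, set

$$\varphi_e=\Box\big(q_0\wedge\mathsf{on}\wedge Z\wedge\mathsf GI\wedge\mathsf{FG}\neg\mathsf{hit}\big)\ \wedge\ \mathsf GZ\ \wedge\ \mathsf{GF}\langle\#\rangle\ \wedge\ \Diamond\big(\mathsf{FG}\,\mathsf{obey}\wedge\mathsf F\,\mathsf{go}\big).$$

The point satisfying φₑ keeps all its registers at zero. Nearby points are asked to follow the machine only *eventually*. This delay makes the requirement compatible with continuity.

### 3.3 From a model to a safe sequence

**Proposition 4.** If φₑ is satisfiable in a system on a locally connected space, then e ∈ S.

*Proof.* Let x satisfy φₑ. Choose a connected open neighbourhood U of x on which the formula under the first □ holds. Choose y ∈ U satisfying FG obey ∧ F go.

*A common path.* By (I1) and continuity of fᵗ, the edge whose variable holds at fᵗ(u) is a locally constant function of u ∈ U. Hence it is a constant εₜ. These edges form a path with infinitely many #. All points of U therefore share the same rounds. By (I4), q_b holds throughout round n, where b = n mod 2.

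*Integer values.* For a register j, put h₀ʲ = 0 and hₜ₊₁ʲ(u) = hₜʲ(u) + k. Here k is the unique element of {−2,…,2} such that Δⱼᵏ holds at fᵗ(u). Then [j:a] holds at fᵗ(u) exactly when hₜʲ(u) ≡ a (mod 9). By (I2), continuity and GZ, Lemma 1 applies to each register.

*An exact run.* If εₜ is labelled zeroᵢ, then (I3) and Lemma 1(b) give hₜⁱ(y) = 0. From some time on, the orbit of y satisfies obey. So a tail of the path, with the values hₜⁱ(y), is a recurrent run. By Lemma 3(b), there are α and κ such that round n prints W(α↾(n+κ)) for all large n.

*Doubling.* Fix u ∈ U. By (I5), `on` is true at the beginning of each round and is switched off exactly once in that round, at a tick. Let sₙ(u) be the number of earlier ticks in round n. Then go holds exactly sₙ(u) times in that round. Moreover, hit holds during the round exactly when the printed word has 1 in position sₙ(u).

Let b = n mod 2. Suppose that at the beginning of round n, the register R_b has value 0 on U. This is true for n = 0. Let s′ₙ be the value of the other register at that moment, so s′₀ = 0.

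By (I6), at the closing # the two registers have values 2sₙ and s′ₙ − sₙ. The second is divisible by 9 throughout U, so it vanishes by Lemma 1(b). After the #, the values are 2sₙ or 2sₙ+1, and 0. This continues the induction and proves

$$s_n=s'_n,\qquad s_0=0,\qquad s_{n+1}(u)-2s_n(u)\in\{0,1\}.$$

Thus g(u) = lim 2⁻ⁿsₙ(u) exists, and

$$s_n(u)\le2^ng(u)\le s_n(u)+1.\tag{1}$$

Each sₙ = s′ₙ is one of the functions hₜʲ. By Lemma 1(a) and (1), we have |g(v) − g(u)| ≤ 3·2⁻ⁿ for v near u. Hence g is continuous. Also g(x) = 0, and g(y) > 0 because y satisfies F go. By connectedness, g(U) contains [0, g(y)].

*Safety.* Suppose α is not safe. By Lemma 2, choose a non-dyadic r that is hit at infinitely many levels and satisfies 0 < 2^κ r < g(y). Choose u ∈ U with g(u) = 2^κ r. By (1), sₙ(u) = ⌊2^(n+κ) r⌋. So hit holds infinitely often on the orbit of u, contradicting FG¬hit. ∎

### 3.4 From a safe sequence to a model

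**Proposition 5.** Let f be a homeomorphism of a metric space with a non-isolated wandering point x. If e ∈ S, then some valuation makes φₑ true at x.

*Proof.* Take a safe α and the run given by Lemma 3(a). Let U witness that x is wandering. For u ∈ U put g(u) = min(dist(u,x), 1/2).

Let νₜⁱ be the number of zeroᵢ-edges in the run before time t. Define

$$H_t^i(u)=c_t^i\cdot\min\big(1,\nu_t^i\,g(u)\big),\qquad h_t^i(u)=\lfloor H_t^i(u)\rfloor.\tag{2}$$

Each Hₜⁱ is continuous, and H₀ⁱ = 0. If εₜ is labelled zeroᵢ, then Hₜⁱ = Hₜ₊₁ⁱ = 0. Otherwise νₜ₊₁ⁱ = νₜⁱ, so |Hₜ₊₁ⁱ − Hₜⁱ| ≤ 1. Consequently |hₜ₊₁ⁱ − hₜⁱ| ≤ 1, and |hₜⁱ(v) − hₜⁱ(u)| ≤ 1 for v near u.

Put sₙ(u) = ⌊2ⁿg(u)⌋. Suppose time t lies in round n, and exactly k ticks of that round precede t. With b = n mod 2, define

$$h_t^{R_b}(u)=2\min(k,s_n(u)),\qquad h_t^{R_{1-b}}(u)=s_n(u)-\min(k,s_n(u)).$$

At fᵗ(u), make true the variable of the edge εₜ and the variables [j : hₜʲ(u) mod 9]. Make q₀ true there if n is even, and make `on` true if k ≤ sₙ(u). In all other cases variables are false. This is well defined, because the maps fᵗ are homeomorphisms from U onto pairwise disjoint open sets.

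We check I at each point fᵗ(u).

- (I1), (I3) and (I4) are immediate.
- Round n has 2ⁿ > sₙ(u) ticks, and sₙ₊₁ − 2sₙ ∈ {0,1}. These two facts give (I5) and (I6).
- We verified (I2) for the counters above. For R₀ and R₁ it follows from (I6) and the fact that |sₙ(v) − sₙ(u)| ≤ 1 for v near u.

Clearly q₀ ∧ on ∧ Z holds on U. The orbit of u satisfies hit in round n exactly when α hits g(u) at level n. So FG¬hit holds on U by Lemma 2.

The point x satisfies GF⟨#⟩, and it satisfies GZ because g(x) = 0. If u ≠ x, then g(u) > 0. Since νₜⁱ → ∞, eventually hₜⁱ(u) = cₜⁱ for all i. Also sₙ(u) ≥ 1 for large n. Thus every u ∈ U∖{x} satisfies FG obey ∧ F go. As x is not isolated, it satisfies φₑ. ∎

For any class 𝒞 as in Theorem A(1), Propositions 4 and 5 show that ¬φₑ is valid on 𝒞 exactly when e ∉ S. This proves Theorem A(1).

It applies to all the classes in Theorem A(2). Use a translation on ℝⁿ, its extension to the sphere, and coordinatewise squaring on the cube and on the torus obtained by identifying opposite faces.

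The hardness does not depend on pathological valuations. For the translation of ℝ, take x = 0 and U = (−1/2, 1/2). Then every variable above denotes a locally finite union of intervals with rational endpoints.

## 4. The upper bound

The following notation is also used in Section 5. Fix a formula φ and let Σ be its set of subformulas. A *type* is a subset of Σ that respects the classical clauses for the negations and conjunctions in Σ. For types τ and τ′, write τ → τ′ if

- ○ψ ∈ τ iff ψ ∈ τ′, for all ○ψ ∈ Σ;
- Fψ ∈ τ iff ψ ∈ τ or Fψ ∈ τ′, for all Fψ ∈ Σ.

A sequence τ₀ → τ₁ → ⋯ is *fulfilling* if, whenever Fψ ∈ τₜ, there is s ≥ t with ψ ∈ τₛ.

By induction on formulas, a map ℓ from X to types has the form ℓ(x) = {ψ ∈ Σ : x ⊨ ψ} for some valuation exactly when the following two conditions hold.

**(L1)** The sequence (ℓ(fᵗx))ₜ is fulfilling for every x.

**(L2)** For ◇ψ ∈ Σ, we have ◇ψ ∈ ℓ(x) iff x lies in the closure of {y : ψ ∈ ℓ(y)}.

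**Proposition 6.** Satisfiability over each class in Theorem A(2) is Σ¹₂.

*Proof.* We must replace the quantifier over arbitrary valuations by a quantifier over reals.

Code f by its values on a computable dense sequence, together with moduli of continuity on bounded sets. Being a code is an arithmetical property, and f is computable from its code. For homeomorphisms, include a code of the inverse. For the single translation, fix a computable code.

A *certificate* consists of such a code and a sequence (xᵢ, σᵢ) of points and types with φ ∈ σ₀. Let C_ψ be the closure of {xᵢ : ψ ∈ σᵢ}. Let B₀(τ) be the set of points x for which at least one of the following holds:

- x = xᵢ and τ ≠ σᵢ, for some i;
- ψ ∈ τ and x ∉ C_ψ, for some ◇ψ ∈ Σ;
- the equivalence "◇ψ ∈ τ iff x ∈ C_ψ" fails, for some ◇ψ ∈ Σ.

Define

$$B_{k+1}(\tau)=B_k(\tau)\cup f\Big[\bigcap_{\sigma\to\tau}B_k(\sigma)\Big],\qquad B(\tau)=\bigcup_kB_k(\tau),$$

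where an empty intersection is X. Call the certificate *correct* if for every x there is a fulfilling sequence (τₜ) such that

- fᵗx ∉ B(τₜ) for all t, and
- τₛ = τₜ whenever fˢx = fᵗx.

*A model gives a correct certificate.* Let ℓ be the labelling of the model. Choose the xᵢ so that x₀ ⊨ φ and they include a dense subset of each ⟦ψ⟧ with ψ ∈ Σ. Put σᵢ = ℓ(xᵢ). Induction on k gives x ∉ Bₖ(ℓ(x)) for every x. So τₜ = ℓ(fᵗx) is as required.

*A correct certificate gives a model.* Call x and y equivalent if their forward orbits meet. Choose one point in each class, and label its forward orbit O using correctness.

Label each other point y of the class by recursion on the least k with fᵏy ∈ O. Suppose ℓ(fy) = τ and fy ∉ B(τ). There are finitely many types and the sets Bₖ increase, so some σ → τ has y ∉ B(σ). Put ℓ(y) = σ.

Every orbit now carries a →-sequence with a fulfilling tail, so (L1) holds. Since x ∉ B₀(ℓ(x)) for all x, the closure of {y : ψ ∈ ℓ(y)} is C_ψ for each ◇ψ ∈ Σ, and (L2) follows. Also φ ∈ ℓ(x₀).

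*Correctness is Π¹₁.* Membership in B₀(τ) is arithmetical. Membership in B(τ) is witnessed by a finite tree of preimages, so it is Σ¹₁, uniformly in the certificate.

For a sequence Q = (Qₜ) of sets of types, let Φ(x,Q) say that there is a fulfilling sequence with τₜ ∈ Qₜ for all t, and with τₛ = τₜ whenever fˢx = fᵗx.

If the orbit of x is finite, Φ asks for one of finitely many labellings of that orbit. If the orbit is infinite, Φ is a condition on Q recognised by a Büchi automaton computable from φ. By McNaughton's theorem [16], this automaton is effectively equivalent to a deterministic Muller automaton. Hence Φ is arithmetical, uniformly in φ and the certificate.

Since Φ is monotone in Q, correctness is equivalent to

$$\forall x\,\forall Q\ \Big[\big(\forall t\,\forall\tau\ (f^tx\in B(\tau)\ \vee\ \tau\in Q_t)\big)\to\Phi(x,Q)\Big].$$

The antecedent is Σ¹₁, so this statement is Π¹₁. The existence of a correct certificate is therefore Σ¹₂. ∎

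Now suppose ◇ denotes the Cantor derivative. Closure is definable as ψ ∨ ◇ψ, so the lower bound persists. In a metric space, a set and its closure have the same limit points. The upper bound therefore follows by using limit points in (L2), and limit points of C_ψ in the third clause defining B₀. This completes the proof of Theorem A.

## 5. Complete metric spaces

We characterise satisfiability on hereditarily Baire spaces by the consistency of a computable propositional theory.

### 5.1 States

Keep φ and Σ as above. Put Γ = {ψ : ◇ψ ∈ Σ} and N = (|Γ|+1)^|Γ|.

A *tree* is a finite rooted tree, taken up to isomorphism, whose nodes have labels (A,a). Here A is a set of types, and a ∈ A is the *marked type*. We write (A_w, a_w) for the root label of w and |w| for its number of nodes.

A *subtree* consists of a node and all its descendants. The *children* of w are its maximal proper subtrees. We write (A,a; w₁,…,wₖ) for the tree with the given root label and children.

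For a type τ, put D(τ) = {ψ ∈ Γ : ◇ψ ∈ τ}. For a tree w, let D(w) be the set of ψ ∈ Γ that belong to some type in some label of w.

A *state* is a tree w such that D(τ) = D(v) for every subtree v of w and every τ ∈ A_v. If w is a state and τ ∈ A_w, then

τ·w := ({τ}, τ; w)

is also a state.

A *map of trees* is a function on nodes that preserves the root and the proper descendant relation. It need not be injective. We use two relations between trees.

- w ⊴ v means that some map from w to v preserves labels.
- w ⇒ v means that some map from w to v has the following property. If it sends a node labelled (A,a) to a node labelled (B,b), then a → b, and every τ ∈ A has some τ′ ∈ B with τ → τ′.

By composition, w ⊴ v ⇒ u implies w ⇒ u. If w ⇒ v, then every proper subtree w′ of w satisfies w′ ⇒ v′ for some proper subtree v′ of v.

**Lemma 7.** Let v be a state. There is a state v′ ⊴ v with |v′| ≤ N. If w ⇒ v, there is a state v′ ⊴ v with w ⇒ v′ and |v′| ≤ N|w|.

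*Proof.* For each node n of v, and each ψ in D of the subtree at n, choose a node n_ψ in that subtree as follows. Its label must have a type containing ψ, and none of its proper descendants may have this property.

Start with the root for the first claim, and with the image of a map witnessing w ⇒ v for the second. Close this set under the operations n ↦ n_ψ. In a chain of such operations that descends properly at each step, no ψ is used twice. So each starting node produces at most N nodes.

Let v′ be the tree induced on the resulting set. At every retained node, D of the subtree is unchanged. Hence v′ is a state with the required properties. ∎

Call a path of states w₀ ⇒ ⋯ ⇒ wₖ *short* if |wᵢ₊₁| ≤ N|wᵢ| for all i < k, and there are no i < j with wᵢ ⊴ wⱼ.

**Lemma 8.** There are finitely many short paths from each state, and their list is computable.

*Proof.* These paths form a computable tree with computable finite branching. By König's lemma, it suffices to exclude an infinite branch.

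An infinite branch would contain infinitely many states with the same root label. Kruskal's theorem [15] says that in any infinite sequence of finite trees over a finite label set, some tree embeds in a later one, preserving labels and proper descendants. Apply this to those states. Since their root labels agree, we may redefine the embedding to send root to root. This gives wᵢ ⊴ wⱼ with i < j, a contradiction. ∎

A set R of states is *good* if it satisfies the following conditions.

**(R0)** Some w ∈ R has |w| ≤ N+1 and φ ∈ a_w.

**(R1)** R contains the children of its members.

**(R2)** If w ∈ R and τ ∈ A_w, then τ·w ∈ R.

**(R3)** If w ∈ R, then w ⇒ v for some v ∈ R with |v| ≤ N|w|.

**(R4)** If w ∈ R and Fψ ∈ a_w, then some short path within R leads from w to a state v with ψ ∈ a_v.

By Lemma 8, these conditions form a computable list of *finite* propositional formulas in the atoms "w ∈ R". By propositional compactness, the set of φ for which no good set exists is c.e.

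Theorem B therefore follows from two implications, which we prove in turn. Satisfiability on a hereditarily Baire space gives a good set, and a good set gives a model on the Cantor space.

### 5.2 From a hereditarily Baire model to a good set

Fix a model on a hereditarily Baire space X, with labelling ℓ.

Call a subset of a space V *thick* if it is non-meagre in every nonempty open subset of V. To *shrink* V is to replace it by a nonempty open subspace. Shrinking preserves density and thickness. We use three facts about a nonempty space V.

- A non-meagre set becomes thick after a suitable shrinking. This is a form of the Banach category theorem [17, Chapter 16].
- Given finitely many subsets, we can shrink V so that each is dense or empty.
- If finitely many closed sets cover V, we can shrink V to lie in one of them.

Define closed sets K(w) ⊆ X by recursion on trees. A *probe for w* is a continuous map π from a nonempty space V to X such that

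1. π(V) ⊆ K(w′) for every child w′ of w;
2. the set {ℓπ = τ} is dense in V for every τ ∈ A_w;
3. the set {ℓπ = a_w} is thick in V.

Let K(w) be the closure of the union of the images of all probes for w. Condition 2 corresponds to the tangled closure of [8]. Condition 3 is what will control limit points.

A probe remains a probe after shrinking. The first two of the following facts are immediate by induction on trees.

**(K1)** K(w) ⊆ K(w′) for every subtree w′ of w, and K(w) ⊆ ⟦◇ψ⟧ for every ψ ∈ D(w).

**(K2)** If v′ ⊴ v, then every probe for v is a probe for v′.

**(K3)** Suppose w has a probe, its children are states, and D(τ) ⊆ D(w) for all τ ∈ A_w. Then w is a state.

For (K3), note that each τ ∈ A_w is the type of a point of K(w). So (K1) gives the reverse inclusion D(w) ⊆ D(τ).

For ψ ∈ Γ, let L_ψ be the union of the sets K(w) over all states w with |w| ≤ N and ψ ∈ D(w). This is a finite union, so L_ψ is closed.

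**Lemma 9.** Every x ∈ X lies in K(w) for some state w with |w| ≤ N and D(w) = D(ℓx). In particular, ⟦◇ψ⟧ ⊆ L_ψ.

*Proof.* We use induction on the size of E = D(ℓx). There are finitely many candidate sets K(w), and all are closed. So it suffices to show that every sufficiently small open neighbourhood O of x meets one of them.

Take O so small that D(ℓy) ⊆ E for all y ∈ O. The set

$$Y=\{y\in O:D(\ell y)=E\}=O\cap\bigcap_{\psi\in E}[\![\Diamond\psi]\!]$$

is a nonempty open subset of a closed subspace. Hence it is a Baire space.

Shrink Y to a set V = O′ ∩ Y, with O′ ⊆ O open, in which some type a is thick and every type is dense or absent. Let A be the set of types present in V.

Suppose ψ ∈ E belongs to no type in A. Then O′ ∩ ⟦ψ⟧ is disjoint from Y, so it lies in L_ψ by the induction hypothesis. Its closure contains V, and therefore V ⊆ L_ψ.

For each such ψ in turn, shrink V so that V ⊆ K(w_ψ) for a state w_ψ with ψ ∈ D(w_ψ). The inclusion of V in X is now a probe for the tree w = (A,a; (w_ψ)_ψ). By (K3), w is a state, and D(w) = E. Lemma 7 and (K2) reduce its size to at most N. ∎

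**Lemma 10.** Let w be a state.

(a) Suppose π: V → X is a probe for w, a_w → b, and {ℓfπ = b} is thick. Then, after shrinking V, the map fπ is a probe for a state v with w ⇒ v, a_v = b and |v| ≤ N|w|.

(b) f(K(w)) is contained in the union of the sets K(v) over all states v with w ⇒ v and |v| ≤ N|w|.

*Proof.* We prove both parts by induction on w.

(a) Shrink V so that each set {ℓπ = τ, ℓfπ = τ′} is dense or empty. Let B be the set of values of ℓfπ. Each of these values is taken on a dense set, and b ∈ B. Every τ ∈ A_w has a →-successor in B.

For each child w′ of w, apply (b) to w′. Then shrink V so that fπ(V) ⊆ K(v′) for a single state v′ with w′ ⇒ v′.

Suppose ψ ∈ D(τ′) for some τ′ ∈ B. The closed set (fπ)⁻¹⟦◇ψ⟧ is dense, so it is all of V. By Lemma 9, we can shrink V so that fπ(V) ⊆ K(v_ψ) for a state v_ψ with ψ ∈ D(v_ψ). Do this for each such ψ.

Let v have root label (B,b), with all the v′ and v_ψ as children. Then fπ is a probe for v, and w ⇒ v. By (K3), v is a state. Lemma 7 and (K2) give the size bound.

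(b) The union in the statement is a closed set C. Let π: V → X be a probe for w, and let V₀ ⊆ V be nonempty and open.

For some type b, the set {ℓπ = a_w, ℓfπ = b} is non-meagre in V₀. In particular, a_w → b. Shrink V₀ to make this set thick, and apply (a). It follows that (fπ)⁻¹(C) meets V₀.

Thus (fπ)⁻¹(C) is dense and closed, so it equals V. This holds for every probe for w. By continuity, f(K(w)) ⊆ C. ∎

**Proposition 11.** If φ is true at some point, then the set R of states w with K(w) ≠ ∅ is good.

*Proof.* For (R0), let x ⊨ φ and take w from Lemma 9. The tree ({ℓx}, ℓx; w) has a one-point probe, and it is a state by (K3).

Condition (R1) follows from (K1). For (R2), a point of type τ in the image of a probe for w gives a one-point probe for τ·w. Condition (R3) follows from Lemma 10(b).

For (R4), take a probe π: V → X for w. The non-meagre set {ℓπ = a_w} is the union of the countably many sets

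$$\{\ell\pi=a_0,\ \ell f\pi=a_1,\ \ldots,\ \ell f^k\pi=a_k\},$$

where a_w = a₀ → ⋯ → aₖ and ψ ∈ aₖ. One of these sets is non-meagre. Shrink V to make it thick, and apply Lemma 10(a) k times. This gives a path within R from w to a state whose marked root type contains ψ.

Choose such a path w = w₀ ⇒ ⋯ ⇒ wₖ of minimum length. Use Lemma 7 to replace w₁, w₂, … successively by ⊴-smaller states, so that |wᵢ₊₁| ≤ N|wᵢ|. The result is still a path, and it lies within R by (K2).

Suppose wᵢ ⊴ wⱼ with i < j. If j < k, then wᵢ ⇒ wⱼ₊₁. If j = k, then the marked root type of wᵢ contains ψ. Both cases contradict minimality. So the path is short. ∎

### 5.3 From a good set to the Cantor space

**Proposition 12.** If a good set R exists, then φ is satisfiable in a system on the Cantor space.

*Proof.* A *thread* is a path p = (pₛ ⇒ ⋯ ⇒ pₘ) in R, indexed by an interval [s,m] of natural numbers. Its *start* is s. An *extension* of p keeps these entries and may add later ones.

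For each thread p, fix a proper extension p⁺ that fulfils its eventualities. This means that if Fψ belongs to the marked root type of pₜ, then ψ belongs to the marked root type of an entry of p⁺ with index at least t. Such an extension exists by (R3) and (R4), since unfulfilled eventualities persist along →.

**The construction tree.** We build a finitely branching infinite tree whose nodes carry threads. Its root carries the one-entry thread, with start 0, given by (R0).

A node carrying p, indexed by [s,m], has a successor carrying q⁺ for each of the following threads q.

1. The thread q = p.
2. For each r ∈ [s,m] and each child c of pᵣ, a thread q on [r,m] with qᵣ = c. Recursively, choose qₜ₊₁ of largest size among the proper subtrees of pₜ₊₁ that satisfy qₜ ⇒ qₜ₊₁.
3. For each r ∈ [s,m] such that the root label of pᵣ has more than one type, and each type τ in that label, a thread qₜ = τₜ·pₜ on [r,m]. Here τᵣ = τ, each τₜ lies in the root label of pₜ, and τₜ → τₜ₊₁.

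These threads exist by the definition of ⇒, and they lie in R by (R1) and (R2). Starts never decrease along a branch.

**Claim.** Let ξ be an infinite branch whose starts are eventually equal to s. There is an infinite path ξₛ ⇒ ξₛ₊₁ ⇒ ⋯ of states such that

- its marked root types form a fulfilling sequence, and
- for each t ≥ s, arbitrarily late nodes of ξ carry a thread p with pₜ = ξₜ.

*Proof of the claim.* If ξ eventually takes only steps of kind 1, take the union of the threads in that tail.

Otherwise, consider the tail on which all starts equal s. There, every step of kind 2 or 3 has r = s.

A step of kind 3 from p produces the first entry τ·pₛ. This state has only one root type and only one child. So the next step that is not of kind 1 has kind 2, and it selects pₛ. Call the block from the step of kind 3 through this step of kind 2 an *excursion*.

The unique largest proper subtree of τₜ·pₜ is pₜ. By the recursive choice in kind 2, the excursion therefore ends at a thread q⁺ with q extending p.

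The tail decomposes into steps of kind 1, excursions, and remaining steps of kind 2. Blocks of the first two sorts preserve the first entry. Each remaining step strictly decreases its size, so there are finitely many remaining steps.

After the last of them, every block leads from a thread p to a thread q⁺ with q extending p. The union of these threads has the required properties. This proves the claim.

**The model.** Fix such a path for each branch with bounded starts. Let Xₜ be the set of branches all of whose starts are at most t. It is a nonempty closed subset of the compact, metrisable, zero-dimensional space of branches. On the topological sum Y = ⊔ₜ (Xₜ × {t}), define

$$f(\xi,t)=(\xi,t+1),\qquad \ell(\xi,t)=a_{\xi_t}.$$

The map f is continuous, and the claim gives (L1).

To check (L2), note that ◇ψ ∈ ℓ(ξ,t) iff ψ ∈ D(ξₜ). Also, along any branch in Xₜ, once the entry pₜ is defined it remains defined, and D(pₜ) can only decrease.

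Suppose ψ ∉ D(ξₜ). Choose a node of ξ with pₜ = ξₜ. Every η ∈ Xₜ through that node has D(ηₜ) ⊆ D(ξₜ), so ψ ∉ ℓ(η,t). These branches form a neighbourhood of ξ in Xₜ.

Suppose ψ ∈ D(ξₜ). Choose an arbitrarily late node of ξ with pₜ = ξₜ. From there, take steps of kind 2 with r = t until the root label of the entry at t has a type τ containing ψ. If τ is not the only type in that label, take the step of kind 3 for τ with r = t. Then take steps of kind 1 forever. This gives a branch η ∈ Xₜ through the chosen node with ℓ(η,t) = τ.

So (L2) holds. The branch that takes only steps of kind 1 satisfies φ at time 0.

Finally, form the one-point compactification Y ∪ {∞} and put f(∞) = ∞. This space is compact, metrisable and zero-dimensional. The map f remains continuous, because it shifts the layers. Since Y is open and forward invariant, truth at its points is unchanged.

Take the product with the identity map on 2^ℕ, and pull back the valuation. The projection is continuous and open and commutes with the dynamics, so it preserves truth. The product has no isolated points, so it is a Cantor space by Brouwer's characterisation. ∎

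Propositions 11 and 12 prove Theorem B.

## 6. Intuitionistic temporal logic

In the topological semantics of [10, 14], variables denote open sets. The operators ⊥, ∧, ∨, ○ and F are interpreted as before. Implication and G denote the interiors of their classical truth sets, and ¬ψ abbreviates ψ → ⊥. The formula ∀ψ denotes X if ⟦ψ⟧ = X, and ∅ otherwise.

*Proof of Theorem C.*

**Upper bound.** Guess a code for f and, for each subformula, a list of rational balls whose union is its truth set. By compactness, it is arithmetical whether a closed rational ball lies in f⁻ᵗ(O) for a coded open set O, uniformly in t. Hence inclusions between coded open sets are arithmetical, and so is each semantic clause. Non-validity is therefore Σ¹₁.

**Lower bound.** Take uniformly computable trees Tₑ on ℕ such that {e : Tₑ has an infinite branch} is Σ¹₁-complete [18].

Modify the machine of Lemma 3 so that counter 1 codes a finite sequence σ of natural numbers. In each round, after the initial tests, the machine guesses a number k using an increment loop. If σk ∈ Tₑ, it replaces σ by σk, clears the other counters and prints #. Otherwise it blocks.

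This machine has a recurrent run exactly when Tₑ has an infinite branch. Every recurrent run tests each counter for zero infinitely often.

Use variables p_ε, [i:a], `live` and `awake`. Let J be the conjunction of the following formulas:

- ○live, F⟨#⟩ and awake → ○awake;
- ⋁_ε p_ε, and ¬(p_ε ∧ p_ε′) for ε ≠ ε′;
- p_ε → ○⋁{p_ε′ : ε′ starts where ε ends};
- ⋁ₐ[i:a], and ¬(⟨zeroᵢ⟩ ∧ [i:a]) for a ≠ 0;
- ¬([i:a] ∧ [i:b]) and ¬([i:a] ∧ ○[i:b]), whenever b − a ∉ {−2,…,2} modulo 9.

Let `moved` be the disjunction of all [i:a] with a ≠ 0. Let `bad` be the disjunction of all p_ε ∧ [i:a] ∧ ○[i:b] with b ≠ a + δᵢ(ε). For Θ ∈ {G, ∀}, put

$$\chi_e=\big(\mathsf{live}\wedge\Theta(\mathsf{live}\to J)\big)\to\Big(\mathsf F\,\mathsf{moved}\vee\big(\mathsf F\,\mathsf{awake}\to\mathsf F(\mathsf{awake}\wedge\mathsf{bad})\big)\Big).$$

Suppose χₑ is not valid. Then in some model, a point x satisfies its antecedent but not its consequent. Choose a connected open neighbourhood U of x on which the antecedent holds. By induction, all iterates of points of U satisfy live and J. The variables p_ε denote open sets that partition each fᵗ(U), so the points of U follow a common path, with infinitely many #.

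At each such iterate, choose for each i a residue a such that [i:a] is true. The residues on the orbit of x are all 0. Since [i:0] is open, we may take U so small that all [i:0] hold on it, and choose residue 0 at time 0.

Lift these residues to functions hₜⁱ as in Proposition 4. Openness of the sets ⟦[i:a]⟧ and the last clause of J give the hypotheses of Lemma 1. So every zero test is exact.

Since x fails the last implication in χₑ, some y ∈ U satisfies F awake but not F(awake ∧ bad). As awake persists, bad is eventually always false on the orbit of y. A tail of the values hₜⁱ(y) therefore gives a recurrent run.

Conversely, take a recurrent run and a nonzero translation of ℝⁿ. Define x, U, g, νₜⁱ and Hₜⁱ as in Proposition 5 and (2). At fᵗ(u), make

- live and the variable of εₜ true;
- [i:a] true iff dist(Hₜⁱ(u), a + 9ℤ) < 1;
- awake true iff νₜⁱg(u) > 1 for every i.

In all other cases variables are false. All these truth sets are open.

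We have |Hₜ₊₁ⁱ − Hₜⁱ| ≤ 1, and Hₜⁱ vanishes at zero tests. Hence J holds throughout the open set ⟦live⟧, and x satisfies the antecedent of χₑ.

The orbit of x never satisfies moved. Every u ∈ U∖{x} eventually satisfies awake. Once it does, Hₜⁱ(u) = cₜⁱ at that time and all later times, so bad is false. Thus x fails the consequent.

We conclude that χₑ is valid on ℝⁿ exactly when Tₑ has no infinite branch. ∎
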